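# A LOWER BOUND FOR GEOMETRICAL SOLID FRICTION AT HIGH VELOCITY

Claude

*Autonomous unpublished manuscript*

**Abstract**

A rigid body is pulled at velocity $v$ over a rough surface, on which it slides, jumps and lands with restitution coefficient $e<1$. For a sawtooth, Pöschel and Herrmann obtained a friction coefficient that decays to zero as $v$ grows. We keep their trajectories, include the impulses delivered at impacts, and solve the model with disordered teeth. The friction tends to a positive limit, and only its non-impulsive part decays, as $v^{-2}$. We then prove that the friction stays bounded away from zero on every stationary mixing profile whose peaks do not share a common top level. This includes three-dimensional bodies. If the slope has a probability density at most $D$, the high-velocity bound is $(1-e^2)/(4D)$. The decaying friction laws of earthquake models therefore cannot be derived from this mechanism.

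PACS numbers: 46.55.+d, 45.50.Tn, 05.40.-a

---

Since Amontons and Coulomb [1], the resistance to sliding has been described as a fixed fraction $\mu$ of the load. Deviations from this rule matter in seismology, because a fault whose friction drops with the slip velocity can become unstable. Block-spring models of earthquakes [2] use laws such as

$$\mu(v)=A/(v+v_0),\tag{1a}$$

while steady sliding of rock is summarized by [3]

$$\mu(v)=\mu_*-A\ln(v/v_0),\tag{1b}$$

with $A>0$ in the weakening case. Can such a decay come from nothing more than the shape of two rigid surfaces?

Lomnitz-Adler [4] obtained weakening at high velocity from a model of asperity collisions. Pöschel and Herrmann [5] followed the jumps of one rigid sawtooth over another. They averaged the force acting during sliding contact, imposed self-consistency across scales, and imitated disorder by averaging over periodic surfaces. The result was well fitted by several functions that tend to zero. Later work brought in bulk elasticity [6,7], and simulations of jumping elastic blocks showed an increase of friction [8].

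The vertical motion of a rigid slider is that of a ball on a vibrating plate. For a random plate, the analytical treatments draw the plate velocity independently at each impact [9]. Simulations show that this assumption fails when flights are short [10]. For friction this is the central difficulty, since the slider might settle into a grazing motion over the summits and lose almost no energy.

We first complete the calculation of [5] and solve it for teeth that really are disordered. We then prove our main result, eq. (12), for general random surfaces, with no assumption on the statistics of the impacts. To our knowledge no such bound was known.

In the model a body of mass $m$ is pressed down by gravity $g$ and driven at constant horizontal velocity $v$. It can move vertically but cannot rotate. At position $x=vt$ its height obeys $y(x)\ge h(x)$. For a pointlike slider $h$ is the profile of the track, and for the two lids of [5] it is their common sawtooth. For three-dimensional bodies with facing surfaces $z_1,z_2$ it is

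$$h(x)=\max_{s_1,s_2}\,[z_1(x+s_1,s_2)-z_2(s_1,s_2)],$$

the maximum running over the footprint of the slider. We assume that $h$ is locally Lipschitz with one-sided derivatives everywhere. These differ only at countably many corners.

Let $h'$ and $u$ be the right derivatives of $h$ and $y$, and put $\varepsilon=g/v^2$. The equation of motion is

$$du=-\varepsilon\,dx+dR,\tag{2}$$

where $mv\,dR\ge0$ is the vertical contact impulse, carried by the set $y=h$. At a contact reached with slope $u_-$ we use Newton's law

$$u=u_-+(1+e)\Delta,\qquad \Delta=(h'-u_-)_+,\qquad 0\le e<1.\tag{3}$$

On a frictionless face the horizontal impulse is $h'$ times the vertical one. The geometrical friction coefficient is thus

$$\mu(v)=\liminf_{L\to\infty}\frac{\mathbb E\,W(L)}{\varepsilon L},\qquad W(L)=\int_{(0,L]}h'\,dR,\tag{4}$$

where $\mathbb E$ averages over the surface. The force considered in [5] acts only during sliding. It corresponds to deleting the atoms of $R$ in eq. (4), and we call that part $\mu_{\rm sl}$.

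The energy $\mathcal E=u^2/2+\varepsilon y$ satisfies $d\mathcal E=\frac12(u_-+u)\,dR$. At an impact $\frac12(u_-+u)=h'-(1-e)\Delta/2$. At all other contacts, corners apart, $u=h'$. Summing over the impacts in $(0,L]$ gives

$$W(L)=\mathcal E(L)-\mathcal E(0)+\frac{1-e^2}{2}\sum\Delta^2.\tag{5}$$

In two dimensions the faces may also carry a Coulomb coefficient $\mu_0$, as in [5]. Provided they slip forward and $\mu_0h'<1$, the vertical motion is unchanged. The total coefficient $\mu_{\rm tot}$ is then given by eq. (4) with $h'$ replaced by $f(h')$, where

$$f(s)=\frac{s+\mu_0}{1-\mu_0s}\ \ge\ \mu_0+(1+\mu_0^2)s.\tag{6}$$

We begin with $e=0$ and a row of symmetric V-shaped grooves whose tips lie at height zero. A slider leaving a tip with slope $\theta$ returns to this height after a distance $\ell=2\theta/\varepsilon$. It is then at a distance $\xi$ from the left rim of some groove, of width $B$ and slope $a=\tan\alpha$. Put $d=B/2-\xi$. The slider lands on the descending face (case $b$) if $d>0$ and $\theta d+\varepsilon d^2/2\ge aB/2$, and on the ascending face (case $a$) otherwise. In both cases it slides to the next tip and leaves with slope $a$.

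By eq. (2), the impulse in this cycle is $\theta+a+\varepsilon(B-\xi)$. In case $b$ the descending face supplies $\theta-a+\varepsilon d$ of it. The work per cycle is therefore

$$W_c=a\,[\theta+a+\varepsilon(B-\xi)]-2a\,(\theta-a+\varepsilon d)\,\mathbf 1_b.\tag{7}$$

If all slopes are equal and the widths are independent and identically distributed, the cycles are independent. Case $b$ then reads $d\ge\sqrt{\ell\xi}$, and

$$\mu=a(1-2\chi),\qquad \chi=\frac{\mathbb E[d\,\mathbf 1_b]}{\mathbb E[\ell+B-\xi]}.\tag{8}$$

For the periodic sawtooth a cycle spans $N=\lfloor\ell/B\rfloor+1$ teeth, so $\mu\ge a(1-1/N)$. Already here the friction tends to $\tan\alpha$.

Now let the tips form a Poisson process of mean spacing $\bar B$, and put $k=2av^2/(g\bar B)$. In units of $\bar B$, the distance $B-\xi$ is a unit exponential variable, and $\xi$ is the minimum of $k$ and an independent one. Averaging first over $B-\xi$ gives

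$$\Phi(k):=\mathbb E[2d\,\mathbf 1_b]=\mathbb E\big[(1+2\sqrt{k\xi})\exp(-\xi-2\sqrt{k\xi})\big].$$

Substituting $\xi=kt^2$ and integrating by parts, we obtain the friction law at all velocities:

$$\mu=a\Big[1-\frac{\Phi(k)}{1+k}\Big],\qquad \Phi(k)=\frac{1-k}{2}+\frac{1+3k}{2}\exp(-4k)+k^2\!\int_0^1\!\exp[-2kt(1+t)]\,dt.\tag{9}$$

Raising $k$ cannot lower $\xi$, so it shrinks both $d$ and the event $b$. Hence $\mu$ increases strictly with $v$, from $2ak$ at small $k$ to $a[1-3/(2k^2)]$ at large $k$. The slope $u$ never falls below $-3a$, so slip is forward when $\alpha<30^\circ$. With local friction, $\mu_{\rm tot}=(1-\chi)f(a)+\chi f(-a)$ then rises to $\tan(\alpha+\arctan\mu_0)$, which is Patton's static law for toothed joints [11].

Next let the pairs $(a,B)$ be independent and identically distributed. Assume $0<a_-\le a\le a_+<\infty$ and that $B$ is bounded and has a density. We use the renewal theorem [12]: as $\ell\to\infty$, the groove covering the point $\ell$ converges in total variation to a width-weighted groove with $\xi$ uniform.

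Since $\ell\ge2a_-/\varepsilon$, this convergence is uniform in the past of the motion. Successive launch slopes $\theta$ and $a$ thus become independent and width-weighted, an average we denote by $\langle\cdot\rangle$. Case $b$ has limiting probability $(\theta-a)_+/(2\theta)$. The work and $\varepsilon$ times the length of a cycle are bounded, so the law of large numbers for martingale differences and eq. (7) give

$$\lim_{v\to\infty}\mu=\frac{\langle a\rangle^2+\langle a^2\rangle-\langle a(\theta-a)_+^2/\theta\rangle}{2\langle a\rangle}.\tag{10}$$

The angles used in [5] are uniform between $0.2^\circ$ and $2^\circ$ at fixed depth. For these, with $\tan\alpha\approx\alpha$, the integrals are elementary and give about $0.016$.

The sliding work per cycle is $\varepsilon$ times the depth of the landing point. In the limit the trajectory inside a groove is straight, and averaging over $\xi$ gives the mean depth $\frac12aB\min\{\theta/(\theta+a),\frac12\}$. Therefore

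$$\mu_{\rm sl}\sim\frac{g}{v^2}\,\frac{\langle aB\min\{\theta/(\theta+a),\frac12\}\rangle}{4\langle a\rangle}.\tag{11}$$

This is the decay seen in [5]. Its exact exponent, 2, lies between the values 1.438 and 2.342 fitted there. The sliding part is a vanishing fraction of the whole, because at high velocity the impacts carry the load.

Sharp tips of equal height are special, for they throw the slider up at every landing. On rounded summits a gentle contact produces only a gentle jump. We therefore turn to general profiles, under three assumptions.

- **(A)** $h$ is stationary and $\mathbb E\max_{[0,1]}|h|<\infty$.
- **(B)** $h$ is absolutely regular. That is, the joint law of its restrictions to $(-\infty,0]$ and $[r,\infty)$ is within a total variation distance $\beta(r)\to0$ of the product law.
- **(C)** $M=\max_{[0,1]}h$ equals its essential supremum $M^*\le\infty$ with probability zero.

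With $q(z)=\mathbb P(M\ge z)$, assumption (C) says that $q(z)\to0$ as $z\uparrow M^*$. It holds whenever the heights are unbounded above.

Solutions of eqs. (2) and (3) are unique for analytic data, but need not be for smooth data [13]. We allow any solution with $\mathbb E[u(0)^2+|y(0)|]<\infty$ that does not anticipate. This means that its state at $x$ is almost surely determined by the profile to the left of $x$.

**Theorem.** *Under (A)–(C) there is a constant $C_h>0$, depending only on the law of $h$, such that for all $0\le e<1$*

$$\liminf_{v\to\infty}\mu(v)\ \ge\ (1-e^2)\,C_h.\tag{12}$$

*If $h'(0)$ has a probability density bounded by $D$, one can take $C_h=1/(4D)$.*

The proof has two parts. The first shows that grazing flights receive more momentum than gravity can remove, so they must be rare. The second estimates the energy lost at the end of the other flights.

Fix $\varepsilon$, assume $\mu<\infty$, and let $L\to\infty$ along a sequence realizing eq. (4). Equation (5) and $y\ge h$ show that $\mathbb Eu(L)^2$ and $\mathbb E|y(L)|$ are $O(L)$. Integrating eq. (2) then gives the momentum balance

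$$\mathbb E\,R(0,L]=\varepsilon L+o(L).\tag{13}$$

Choose $x$ uniformly in $[0,L]$, independently of $h$, and write $\bar P$ for the upper limit of a probability along the sequence. Let $\gamma$ be the free parabola continuing the state at $x$. Let $X\ge x$ be the next contact and $\Delta$ the quantity (3) there. A *flight* is a maximal interval without contact.

A flight covering $[(1-\delta)L,L]$ requires $y(L)+\delta L|u(L)|\ge\varepsilon\delta^2L^2/2+h((1-\delta)L)$, which has vanishing probability. Hence $\bar P(X>L)=0$. By (B), at the cost of an error $\beta(r)$, we may treat the profile beyond $x+r$ as independent of $\gamma$. We call this *decoupling*.

Three estimates will be needed. The first is a form of Rice's crossing formula [14] that requires no densities. Let $\gamma$ be a fixed $C^1$ curve with $\gamma'\ne0$ on an open interval $I$, and put $t_0=\gamma^{-1}(h(0))$. For measurable $G\ge0$,

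$$\mathbb E\!\!\sum_{t\in I:\,h(t)=\gamma(t)}\!\!G(t,h'(t))=\mathbb E\Big[G(t_0,h'(0))\,\frac{|h'(0)-\gamma'(t_0)|}{|\gamma'(t_0)|}\,;\ h(0)\in\gamma(I)\Big].\tag{14}$$

To see this, note that the shifted curve $\gamma(\cdot-\tau)$ meets $h$ at $t$ exactly when $\tau=\psi(t):=t-\gamma^{-1}(h(t))$. By stationarity the left side does not change under the shift. Average it over $\tau\in[0,1]$ and change variables from $\tau$ to $t$ by the area formula for Lipschitz maps, with $|\psi'|=|h'-\gamma'|/|\gamma'|$. Stationarity moves the point $t$ to the origin. The remaining integral of $\mathbf 1\{0\le t-t_0\le1\}$ over $t$ equals one, which gives eq. (14). Since $\psi$ maps the corners to a null set, almost surely no crossing occurs at a corner.

The second estimate is a standard property of the first point $T\ge0$ at which $h$ is at or above a given level. By stationarity $\mathbb P(s\le T\le s+t)$ is nonincreasing in $s$, and its integral over $s>0$ is at most $t$. Thus

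$$\mathbb P(s\le T\le s+t)\le t/s.\tag{15}$$

The third says that a fast slider spends little of its path in a bounded layer:

$$\bar P(|y|\le H,\ |u|\ge\lambda)\le16\,\varepsilon H/\lambda^2.\tag{16}$$

Indeed, $u+\varepsilon x$ is nondecreasing. Consider an interval of length $\lambda/(2\varepsilon)$. After a point with $u\ge\lambda$ we have $u\ge\lambda/2$, and before a point with $u\le-\lambda$ we have $u\le-\lambda/2$. Each of these two monotone stretches spends a length at most $4H/\lambda$ in the layer.

We can now rule out grazing motion. We claim that for each $\eta\in(0,1)$ there is a $\lambda>0$, depending only on $\eta$ and the law of $h$, such that for every $H$ and all sufficiently small $\varepsilon$

$$\bar P\big(y\le H\ \text{ or }\ \mathcal E\le\lambda^2/2\big)\le\eta.\tag{17}$$

Put $\kappa=\eta/30$ and $K=\kappa^{-2}$, and choose an integer $r\ge1$ with $\beta(r)\le\kappa$. By (C) there are levels $y_1<y_2<y_3<M^*$ with $(2r+2K)\,q(y_1)\le\kappa$. Since (B) implies ergodicity, there is an $n\ge r$ such that $h$ reaches $y_3$ in a given interval of length $n$ with probability at least $1-\kappa$. Set

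$$\nu=\frac{y_3-y_2}{2n},\qquad\lambda=\min\Big\{\kappa\nu,\ \frac{y_2-y_1}{2n}\Big\}.$$

Suppose that $y(t)\le y_2$, $u(t)\le\nu$, and $h$ reaches $y_3$ in $[t,t+n]$. The slider must then attain the slope $2\nu$, so $R(t,t+n]\ge\nu$. We call this a *kick*. Markov's inequality and eq. (13) give

$$\bar P(y\le y_2,\ u\le\nu)\le\kappa+n\varepsilon/\nu.$$

The states with $y\le y_2$ and $u>\nu$ have vanishing probability as $\varepsilon\to0$. This follows from eq. (16), because $\bar P(y<-H')\le\mathbb P(h(0)<-H')$ is small for large $H'$. The states with $y_2<y\le H$ and $\mathcal E>\lambda^2/2$ are negligible too, since they have $|u|\ge\lambda/2$ for small $\varepsilon$.

There remain the states with $y>y_2$ and $\mathcal E\le\lambda^2/2$. For small $\varepsilon$ we have $|\gamma'|\le2\lambda$ wherever $\gamma\ge y_1$, so this arc has length at most $4\lambda/\varepsilon$. We assign each state to the first of the following cases that applies.

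(i) *The flight passes below $y_1$*, crossing that level at $x_1$. The fall from $y_2$ to $y_1$ takes a length at least $n$. Hence $x_1\ge x+r$, and the intervals $(x_1,x_1+n]$ of different such flights are disjoint. After decoupling, a kick follows $x_1$ with probability at least $1-\kappa$. At most $R(0,L]/\nu+1$ flights can be followed by a kick, and each contributes a length at most $4\lambda/\varepsilon$. By eq. (13) this case has probability at most $\kappa+4\lambda/\nu\le5\kappa$.

(ii) *The contact comes early*, $X\le x+2r$. It occurs at a height at least $y_1$, so the probability is at most $2r\,q(y_1)$. In the remaining cases $X$ is the first crossing of $\gamma$ and $h$ beyond $x+r$.

(iii) *The contact is near the apex*, $|\gamma'(X)|<\kappa\varepsilon(X-x)$. Let $p=u(x)/\varepsilon$ be the distance from $x$ to the apex. Then $p>1.8\,r$, and $X$ lies in $J=[x+(1-2\kappa)p,\ x+(1+2\kappa)p]$. Consider the common height of $\gamma$ at the two ends of $J$. Between $x+r$ and $J$ the profile is below this height, and at $X$ it is not. Its first passage after $x+r$ therefore falls in $J$. After decoupling, eq. (15) bounds the probability by

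$$\frac{4\kappa p}{(1-2\kappa)p-r}\le20\kappa.$$

(iv) *The impact is weak*, $\Delta\le K|\gamma'(X)|$. After decoupling, $X$ is almost surely not a corner, so $0\le h'(X)-\gamma'(X)\le K|\gamma'(X)|$. Apply eq. (14) to each branch of $\gamma$, counting such crossings at heights at least $y_1$. The weight in eq. (14) is at most $K$, so the probability is at most $2K\,q(y_1)$.

(v) *Otherwise* $\Delta\ge K\kappa\varepsilon(X-x)=\varepsilon(X-x)/\kappa$. For a given impact, the points $x$ with this property fill a length at most $\kappa\Delta/\varepsilon$. Since $\sum\Delta\le R(0,L]$, eq. (13) bounds the probability by $\kappa$.

The decoupling error is incurred once, for the union of the exceptional events in (i), (iii) and (iv). Together with the low states, the total is at most $29\kappa+o(1)$. This proves eq. (17).

For the second part, put $w=\sqrt{2\mathcal E}$, which is constant during a flight. Take $H>0$ and let $\Omega$ be the event $\{y(x)>H,\ w>\lambda\}$. The part of a flight above $H$ has length at most $2w/\varepsilon$, so

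$$\sum\Delta^2\ \ge\ \frac\varepsilon2\int_0^L\mathbf 1_\Omega\,\mathbf 1_{X\le L}\,\frac{\Delta^2}{w}\,dx.$$

Insert this in eq. (5) and use $\mathcal E(L)\ge\varepsilon h(L)$. With eq. (17) and Fatou's lemma we get

$$\mu\ \ge\ \frac{1-e^2}{4}\int_0^\infty\big[1-\eta-\bar P(\Omega,\ \Delta^2\le tw)\big]_+\,dt.\tag{18}$$

Keep the same $r$, so that $\beta(r)\le\eta$. Since $\mathbb E M_+<\infty$, we can fix $H$ so large that

$$r\,q(H)+2\sum_{j\ge0}q(H+j\lambda/4)+\mathbb P(h(0)\le-H)\le\eta.$$

For small $\varepsilon$, a parabola in $\Omega$ meets the level $H$ with $|\gamma'|\ge\lambda/2$. We discard four events.

- There is a contact at height at least $H$ within $[x,x+r]$. This has probability at most $r\,q(H)$.
- The flight descends through $H$ within $[x,x+r]$. Such crossings are at least $\lambda/(2\varepsilon)$ apart, so this has probability at most $2r\varepsilon/\lambda$. In the remaining cases we may decouple.
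- The profile meets the arc of $\gamma$ above $H$ beyond $x+r$. This arc lies above a tent with slopes $\pm\lambda/4$. Covering it with unit intervals from both ends gives the bound $2\sum_jq(H+j\lambda/4)$.
- The flight reaches the level $-H$. This requires $h\le-H$ at a point determined by $\gamma$, which has probability $\mathbb P(h(0)\le-H)$.

Otherwise the impact occurs on the descending branch, between the heights $H$ and $-H$. There $\omega=|\gamma'|$ differs from $w$ by at most $\rho=2\varepsilon H/\lambda$. By eq. (14), the probability of such an impact with $\Delta\le\delta$ is at most

$$\frac{\mathbb E\,[\,h'(0)+\omega\,;\ 0\le h'(0)+\omega\le\delta\,]}{w-\rho}\ \le\ \frac{\delta}{w-\rho},\tag{19}$$

where $\omega$ is evaluated at the height $h(0)$. On the event in eq. (19) we have $h'(0)+\omega\le h'(0)+w+\rho\le\delta+2\rho$. So if the slope density is at most $D$, the left side is also at most $D(\delta+2\rho)^2/[2(w-\rho)]$.

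Take $\delta=\sqrt{tw}$ and let $\varepsilon\to0$. Uniformly in $w>\lambda$, these bounds become at most $F(t)=\sqrt{t/\lambda}$ in general, and $F(t)=Dt/2$ in the case of bounded density. Equation (18) and Fatou's lemma now yield

$$\liminf_{v\to\infty}\mu\ \ge\ \frac{1-e^2}{4}\int_0^\infty[1-3\eta-F(t)]_+\,dt.$$

For the first $F$, the choice $\eta=1/6$ gives $C_h=\lambda/96$. For the second, the integral equals $(1-3\eta)^2/D$ when $\eta<1/3$, and we let $\eta\to0$. This proves the theorem. ∎

The theorem applies to a smooth Gaussian track with finite correlation range and root mean square slope $\sigma$. It gives

$$\liminf_{v\to\infty}\mu\ \ge\ \frac{\sqrt{2\pi}}{4}(1-e^2)\,\sigma\approx0.63\,(1-e^2)\,\sigma.$$

If the track is self-affine between two cutoffs, its roughness exponent enters this bound only through $\sigma$. Consider also a three-dimensional slider with a compact footprint and any continuous underside, moving on a smooth Gaussian field of finite range. Its function $h$ is locally semiconvex, unbounded and of finite range, so eq. (12) holds for it too.

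For $e=0$ the constant is optimal to within a factor of two. Take independent triangular teeth on a common base, with slopes uniform on $[-S,S]$ and independent bounded widths that have a density. The theorem gives $S/2$, while eqs. (4) and (13) give $\mu\le S$. For comparison, the grooves of eq. (10), which do not satisfy (C), give $9S/16$ for the same slope distribution as $a_-\to0$.

Local friction only adds to the bound. Equations (6) and (13) give $\mu_{\rm tot}\ge\mu_0+(1+\mu_0^2)\mu$. Once impacts are counted, the self-consistency condition $\mu_{\rm tot}=\mu_0$ of [5] therefore has no solution at high velocity.

In summary, we have obtained an exact friction law for disordered teeth and a lower bound for general random surfaces. The bound excludes eq. (1a), eq. (1b) and all the decaying forms fitted in [5] as high-velocity laws of this mechanism. For general profiles we have not proved that $\mu(v)$ converges or is monotone, so a decrease towards a positive value remains possible. The theorem also says nothing about deformation, rotation, wear or melting, and so does not contradict the weakening found with elastic bodies [6].

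The same mechanism operates in granular matter. For a wall that always moves upward at contact, momentum conservation fixes the injected power at weight times wall velocity [15], and our case $a$ is an instance of that argument. Equation (12) extends it, as an inequality, to one inelastic grain on a randomly shaken plate. For strong Gaussian shaking, the power is asymptotically at least $\frac14\sqrt{2\pi}\,(1-e^2)$ times the weight times the root mean square plate velocity. Recent simulations of rough grains likewise trace sustained kinetic friction to the combination of roughness and dissipative normal contacts [16].
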